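\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of H\"older continuity and occupation-time formulas for fBm self-intersection local time and its derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jung and Markowsky on the existence, joint H\"older continuity and occupation-time formulas of the self-intersection local time of fractional Brownian motion and of its derivative. A parity argument bounds the Fourier transform of the self-intersection measure at a single frequency, and every part of the theorem then follows by Fourier inversion. Neither Kolmogorov's criterion nor any result on ordinary local times is needed.
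\end{abstract}

{\bf Key words:} Self-intersection local time, Fractional Brownian motion, Fourier decay.

{\bf AMS Subject classification:} 60G22, 60J55

\section{Introduction}

Let $B$ be a one-dimensional fractional Brownian motion (FBM) with Hurst parameter $0<H<1$. Thus $B$ is a continuous centered Gaussian process with $B_0=0$ and $\E(B_s-B_r)^2=|s-r|^{2H}$. With $\DD_t=\{(r,s):0<r<s<t\}$, the self-intersection local time of $B$ and its spatial derivative are given formally by
\begin{equation}\label{formal}
\begin{split}
\alpha_t(y)&=\iint_{\DD_t}\delta(B_s-B_r-y)\,dr\,ds,\\
\hat\alpha'_t(y)&=-\iint_{\DD_t}\delta'(B_s-B_r-y)\,dr\,ds.
\end{split}
\end{equation}
For Brownian motion, the first functional goes back to \cite{varadhan} and the second to \cite{rosen2005}. Self-intersections of FBM were studied in \cite{rosen1987, hunualart}. In \cite{jm}, Jung and Markowsky proved that $\alpha$ exists in every $L^p(\Omega)$, is jointly H\"older continuous and satisfies an occupation-time formula, and that the same holds for $\hat\alpha'$ when $H<1/2$.

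The proof in \cite{jm} writes an $n$th moment as an integral over $2n$ times and $n$ frequencies. Local nondeterminism produces $2n-1$ linear forms in the frequencies, which depend on the order of the times. One expands the frequency weights in these forms, selects a spanning subfamily, and changes variables. This is done for increments in space, in time and in the mollification parameter, after which Kolmogorov's criterion is applied. For the time regularity of $\alpha$, the proof appeals to a theorem on local times from \cite{xiao}. The same moment scheme was extended to higher derivatives and dimensions in \cite{yu}. At $y=0$, existence in $L^2(\Omega)$ has been reproved by Wiener chaos in \cite{dm}, and exponential moments have been obtained from covariance determinants in \cite{dmwy}.

In this note we fix the frequency \emph{before} taking moments. The $2n-1$ linear forms then become integer multiples of that frequency. Every other one of these integers is odd, hence nonzero, whatever the order of the times. This yields one estimate, from which the whole theorem follows path by path.

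To state the results, fix $T>0$ and, for $\eps>0$, let
\begin{equation}\label{heat}
f_\eps(x)=\frac{e^{-x^2/(2\eps)}}{\sqrt{2\pi\eps}}=\frac1{2\pi}\int_\R e^{i\xi x}e^{-\eps\xi^2/2}\,d\xi .
\end{equation}
Define $\alpha_{t,\eps}(y)$ and $\hat\alpha'_{t,\eps}(y)$ by putting $f_\eps$ in place of $\delta$ in \eqref{formal}. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and set
\[
F_t(\xi)=\iint_{\DD_t}e^{i\xi(B_s-B_r)}\,dr\,ds,
\qquad
M(\xi)=\max_{0\le t\le T}|F_t(\xi)|.
\]
The estimate is the following.

\begin{proposition}\label{decay}
For $1\le p<\infty$ and $\rho<1/H$ there is a constant $C=C(p,\rho,H,T)$ such that
\[
\|M(\xi)\|_p\le C(1+|\xi|)^{-\rho}\qquad\text{for all }\xi\in\R.
\]
\end{proposition}

From it we deduce the main theorem of \cite{jm}, with convergence and H\"older bounds that are uniform over all $y\in\R$ and $t\in[0,T]$.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
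\item[(i)] Let $0<H<1$. There is a process $\alpha_t(y)$, with finite moments of all orders, such that
\[
\sup_{y\in\R,\ t\le T}|\alpha_{t,\eps}(y)-\alpha_t(y)|\longrightarrow0\qquad\text{as }\eps\to0,
\]
a.s.\ and in $L^p(\Omega)$ for each $0<p<\infty$. Almost surely, $\alpha$ is H\"older continuous in $(y,t)$ with every exponent below $1-H$, it is H\"older continuous in $y$ with every exponent below $\min(1/H-1,1)$, and
\begin{equation}\label{occ0}
\iint_{\DD_t}g(B_s-B_r)\,dr\,ds=\int_\R g(y)\alpha_t(y)\,dy
\end{equation}
for all $t\le T$ and all continuous $g$.

\item[(ii)] Let $0<H<1/2$. Then $\hat\alpha'_{t,\eps}(y)$ converges in the same sense to a process $\hat\alpha'_t(y)$ with finite moments of all orders. Almost surely, $\hat\alpha'$ is H\"older continuous in $(y,t)$ with every exponent below $1-2H$, it is H\"older continuous in $y$ with every exponent below $\min(1/H-2,1)$, the identity $\hat\alpha'_t(y)=\frac{d}{dy}\alpha_t(y)$ holds everywhere, and
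\begin{equation}\label{occ1}
\iint_{\DD_t}g'(B_s-B_r)\,dr\,ds=-\int_\R g(y)\hat\alpha'_t(y)\,dy
\end{equation}
for all $t\le T$ and all $g\in C^1$.
\end{itemize}
\end{theorem}

The ingredients of our proof have a history. The Fourier approach to occupation densities is due to Berman \cite{berman1969}. Sorting the times in order to apply local nondeterminism is done as in \cite{rosen1987, jm}. Single-frequency moments and the parity observation come from Kahane's work on images of measures under Brownian motion \cite[Ch.~17]{kahane}. For the ordinary occupation measure of FBM, Fourier decay was proved in \cite{cg}. Its consequences for regularity, including the interpolation that we use for time increments, are developed in \cite{gg}.

Closest in method is the work of Friesen \cite{friesen}, who uses stochastic sewing to estimate, in Fourier--Lebesgue spaces, the self-intersection measure of a Volterra process over the \emph{square} $[0,t]^2$. For FBM the Fourier transform of that measure is $|\int_0^te^{i\xi B_s}ds|^2=2\operatorname{Re}F_t(\xi)$. Its density, the autocorrelation of the ordinary local time, is therefore $\alpha_t(y)+\alpha_t(-y)$. This determines only the even part of $\alpha_t$, whereas $\hat\alpha'_t(0)$ comes entirely from the odd part. Our point is that the parity argument requires no product structure, so that it applies directly to the triangle $\DD_t$.

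Section 2 contains the proofs of Proposition \ref{decay} and Theorem \ref{main}. They use the classical local nondeterminism inequality for FBM, which we derive in a few lines in the appendix.

\section{Proofs}

We use local nondeterminism \cite{berman1973} in the following form.

\begin{lemma}\label{lnd}
For each $m\ge1$ there is $c=c(m,H)>0$ such that, for all $0\le\ell_1<\dots<\ell_{m+1}$ and all $u_1,\dots,u_m\in\R$,
\[
\Var\Big(\sum_{j=1}^m u_j(B_{\ell_{j+1}}-B_{\ell_j})\Big)\ge c\sum_{j=1}^m u_j^2(\ell_{j+1}-\ell_j)^{2H}.
\]
\end{lemma}

Below, $C$ stands for various finite constants that do not depend on $\xi$ or on $t\in[0,T]$.

\begin{proof}[Proof of Proposition \ref{decay}]
Let $n\ge2$ be even. Writing $|F_t|^n=F_t^{n/2}\,\overline{F_t}^{\,n/2}$ and using Fubini's theorem, we get
\[
\E|F_t(\xi)|^n=\int_{\DD_t^n}\E\big[e^{i\xi Z}\big]\,d\vec r\,d\vec s=\int_{\DD_t^n}e^{-\xi^2\Var(Z)/2}\,d\vec r\,d\vec s,
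\]
where $Z=\sum_{k=1}^n(-1)^k(B_{s_k}-B_{r_k})$. Outside a null set the $2n$ times $r_k,s_k$ are distinct, and we list them as $\ell_1<\dots<\ell_{2n}$. Then $Z=\sum_{j=1}^{2n}\sigma_jB_{\ell_j}$, with signs $\sigma_j=\pm1$ that sum to zero. Summation by parts gives
\[
Z=\sum_{j=1}^{2n-1}u_j(B_{\ell_{j+1}}-B_{\ell_j}),\qquad u_j=-(\sigma_1+\dots+\sigma_j).
\]
If $j$ is odd, then $u_j$ is an odd integer, so $u_j^2\ge1$. Keeping only these terms in Lemma \ref{lnd}, we find
\[
\Var(Z)\ge c\sum_{k=1}^n(\ell_{2k}-\ell_{2k-1})^{2H}.
\]
There are at most $(2n)!$ orderings of the times. For each of them, passing to the $\ell_j$ is a permutation of the coordinates, and every pair $(\ell_{2k-1},\ell_{2k})$ lies in $\DD_T$. Hence
\begin{equation}\label{moment}
\E|F_t(\xi)|^n\le(2n)!\Big(\iint_{\DD_T}e^{-c\xi^2(s-r)^{2H}/2}\,dr\,ds\Big)^n\le C(1+|\xi|)^{-n/H}.
\end{equation}
The last step holds because the double integral is at most $T^2$ and, for $\xi\ne0$, at most $T\int_0^\infty e^{-c\xi^2a^{2H}/2}\,da=C|\xi|^{-1/H}$.

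To pass to the maximum over $t$, note that $F_0(\xi)=0$ and
\begin{equation}\label{lip}
|\partial_tF_t(\xi)|=\Big|\int_0^te^{i\xi(B_t-B_r)}\,dr\Big|\le T.
\end{equation}
The fundamental theorem of calculus, applied to $|F_t(\xi)|^{n+1}$, therefore gives
\[
M(\xi)^{n+1}\le(n+1)T\int_0^T|F_t(\xi)|^n\,dt.
\]
By \eqref{moment}, $\|M(\xi)\|_{n+1}\le C(1+|\xi|)^{-\frac{n}{(n+1)H}}$. Now take $n$ so large that $n+1\ge p$ and $\frac{n}{(n+1)H}\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\gamma,\beta\ge0$ with $(1+\gamma)H+\beta<1$, put
\[
K_{\gamma,\beta}=\int_\R|\xi|^\gamma M(\xi)^{1-\beta}\,d\xi .
\]
The condition on $\gamma$ and $\beta$ lets us choose $\rho<1/H$ with $\rho(1-\beta)>1+\gamma$. By the inequalities of Minkowski and Jensen, and by Proposition \ref{decay},
\begin{equation}\label{K}
\|K_{\gamma,\beta}\|_p\le\int_\R|\xi|^\gamma\|M(\xi)\|_p^{1-\beta}\,d\xi\le C\int_\R(1+|\xi|)^{\gamma-\rho(1-\beta)}\,d\xi<\infty
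\end{equation}
for every $1\le p<\infty$. From now on we work on the event, of probability one, that $K_{\gamma,\beta}$ is finite for all such rational $\gamma$ and $\beta$.

We prove both parts together, taking $k=0$ for (i) and $k=1$ for (ii), so that $(k+1)H<1$. Define
\begin{equation}\label{inv}
\alpha^{(k)}_t(y)=\frac1{2\pi}\int_\R(-i\xi)^ke^{-i\xi y}F_t(\xi)\,d\xi,
\end{equation}
and set $\alpha=\alpha^{(0)}$ and $\hat\alpha'=\alpha^{(1)}$. The integral converges absolutely and $|\alpha_t^{(k)}(y)|\le K_{k,0}$, so $\alpha^{(k)}$ is bounded in $(y,t)$ and has all moments.

\medskip\noindent\emph{Convergence.}
By \eqref{heat} and Fubini's theorem, inserting the factor $e^{-\eps\xi^2/2}$ into \eqref{inv} produces $\alpha_{t,\eps}(y)$ if $k=0$ and $\hat\alpha'_{t,\eps}(y)$ if $k=1$. The approximation error is thus bounded, uniformly in $(y,t)$, by
\[
\int_\R(1-e^{-\eps\xi^2/2})\,|\xi|^kM(\xi)\,d\xi .
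\]
This tends to $0$ as $\eps\to0$, by dominated convergence in $\xi$. It is also at most $K_{k,0}$, so by \eqref{K} and dominated convergence on $\Omega$ it tends to $0$ in every $L^p(\Omega)$, $0<p<\infty$.

\medskip\noindent\emph{H\"older continuity.}
Take rational numbers
\[
0<\lambda<\min(1/H-k-1,\,1),\qquad 0<\beta<1-(k+1)H,
\]
so that $K_{k+\lambda,0}$ and $K_{k,\beta}$ are finite. Using \eqref{lip} in the second line, we have
\begin{align*}
|e^{-i\xi y}-e^{-i\xi\tilde y}|&\le\min\big(|\xi||y-\tilde y|,\,2\big)\le2|\xi|^\lambda|y-\tilde y|^\lambda,\\
|F_t(\xi)-F_{\tilde t}(\xi)|&\le\min\big(T|t-\tilde t|,\,2M(\xi)\big)\le2T^\beta|t-\tilde t|^\beta M(\xi)^{1-\beta}.
\end{align*}
Substituting these bounds in \eqref{inv} gives, for all $y,\tilde y\in\R$ and $t,\tilde t\in[0,T]$,
\begin{equation}\label{holder}
|\alpha^{(k)}_t(y)-\alpha^{(k)}_{\tilde t}(\tilde y)|\le K_{k+\lambda,0}\,|y-\tilde y|^\lambda+T^\beta K_{k,\beta}\,|t-\tilde t|^\beta .
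\end{equation}
With $t=\tilde t$ this is the asserted H\"older continuity in $y$. Since $\beta<1$ and $\beta<\beta/H<1/H-k-1$, we may also take $\lambda=\beta$, which gives the joint H\"older continuity. Rational exponents suffice, because a bounded H\"older function is H\"older with every smaller exponent.

\medskip\noindent\emph{The derivative and the occupation-time formulas.}
Let $\mu_t$ be the image of Lebesgue measure on $\DD_t$ under $(r,s)\mapsto B_s-B_r$. This finite measure has Fourier transform $F_t$, which is integrable because $K_{0,0}<\infty$. By the Fourier inversion theorem, $\mu_t$ has the continuous density $\alpha_t$ given by \eqref{inv}. As $B$ is bounded on $[0,T]$, the measure $\mu_t$ has compact support, and hence so does $\alpha_t$. Both sides of \eqref{occ0} therefore equal $\int g\,d\mu_t$.

If $H<1/2$, then $K_{1,0}<\infty$ permits differentiation under the integral sign in \eqref{inv}, and we get $\frac{d}{dy}\alpha_t(y)=\hat\alpha'_t(y)$. Finally, apply \eqref{occ0} to $g'$ and integrate by parts. There are no boundary terms, since $\alpha_t$ has compact support, and \eqref{occ1} follows.
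\end{proof}

\section*{Appendix: Local nondeterminism of FBM}

Lemma \ref{lnd} is well known, and we prove it only to keep the argument self-contained. It concerns just the law of $B$, so we may use the moving-average construction of FBM from \cite{mvn}:
\[
B_t=c_H\int_\R\Big((t-v)_+^{H-1/2}-(-v)_+^{H-1/2}\Big)\,dW_v .
\]
Here $W$ is a two-sided Brownian motion, $c_H>0$ is a normalizing constant, and $x_+^a$ means $x^a$ for $x>0$ and $0$ otherwise.

\begin{proof}[Proof of Lemma \ref{lnd}]
Put $X_j=u_j(B_{\ell_{j+1}}-B_{\ell_j})$ and $S_j=X_1+\dots+X_j$. For $v\in(\ell_j,\ell_{j+1})$ the integrands representing $B_{\ell_1},\dots,B_{\ell_j}$ vanish, so the integrand representing $S_j$ equals $c_Hu_j(\ell_{j+1}-v)^{H-1/2}$. The Wiener isometry gives
\[
\|S_j\|_2^2\ge\frac{c_H^2}{2H}\,u_j^2(\ell_{j+1}-\ell_j)^{2H}=\frac{c_H^2}{2H}\,\|X_j\|_2^2 .
\]
That is, $\|X_j\|_2\le A\|S_j\|_2$ with $A=\sqrt{2H}/c_H$. The triangle inequality now yields $\|S_{j-1}\|_2\le(1+A)\|S_j\|_2$, and hence $\|X_j\|_2\le(1+A)^m\|S_m\|_2$ for $1\le j\le m$. Squaring and summing over $j$ proves the lemma with $c=m^{-1}(1+A)^{-2m}$.
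\end{proof}

\end{document}
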